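\documentclass[leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ht}{\mathcal{H}_t}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fS}{\mathfrak{S}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}

\title[A simple proof of a large sieve inequality]{A simple proof of the
large sieve inequality of Elliott--Montgomery--Vaughan type for Maass forms
on $GL(n,\R)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We reprove, in a sharper form, the large sieve inequality of Lau, Ng, Royer
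and Wang for Maass forms on $GL(n,\R)$. Bessel's inequality and a count of
integer matrices replace the asymptotic formula for traces of Hecke
operators. A comparison of two measures replaces the combinatorial analysis
of the main term.
\end{abstract}
\maketitle

\section{Introduction}

A large sieve inequality of Elliott--Montgomery--Vaughan type bounds the high
moments, over a family, of a short sum over primes. Such inequalities go back
to the work of Elliott \cite{El} and of Montgomery and Vaughan \cite{MV} on
Dirichlet characters. Analogues were obtained by Lau and Wu \cite{LW} for
holomorphic cusp forms, by Wang \cite{Wa} for Maass forms on $GL(2,\R)$, and
by Xiao and Xu \cite{XX} for $GL(3,\R)$. Lau, Ng, Royer and Wang \cite{LNRW}
then treated $GL(n,\R)$ for every $n\ge3$.

The proof in \cite{LNRW}, the only one we know for general $n$, has two
substantial ingredients. The first is the asymptotic formula of Matz and
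Templier \cite{MT} for traces of Hecke operators, which requires uniform
bounds for the whole geometric side of Arthur's trace formula. The second is
the analysis of the main term. A Schur polynomial need not have mean zero for
the $p$-adic Plancherel measure, so its mean is estimated through
Littlewood--Richardson coefficients. Integers are then split into squarefree
and squarefull parts, and the resulting sums are bounded by a lemma from
\cite{LW}.

In this paper we dispense with both ingredients, using the fact that only an
upper bound for a nonnegative quantity is wanted. Bessel's inequality is then
enough to pass from the family to the Plancherel measures. Moreover, the
product of these measures over a dyadic range of primes is at most a constant
times the product of the Sato--Tate measures, for which the means do vanish.

Fix $n\ge3$. Implied constants depend only on $n$ unless otherwise indicated.
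Put $\Gamma=SL(n,\Z)$, $X=SL(n,\R)/SO(n)$ and $d=\dim X=n(n+1)/2-1$. Take an
orthogonal basis of Hecke--Maass cusp forms on $\Gamma\backslash X$. For
$t\ge1$, let $\Ht$ consist of its members $\phi$ whose Langlands parameter
$\nu_\phi\in\C^n$ is purely imaginary and satisfies $\|\nu_\phi\|_2\le t$. We
always assume that $\Ht$ is nonempty. As in \cite{LNRW}, we take Weyl's law
\begin{equation}\label{weyl}
|\Ht|\asymp t^d
\end{equation}
as known (see \cite[(1.1)]{MT}). It involves no Hecke operators, and we use it
only to replace the normalizing factor $t^d$ by $|\Ht|$.

For $\kappa=(\kappa_1,\dots,\kappa_{n-1})\in\N_0^{n-1}$ write
$|\kappa|=\sum_i\kappa_i$ and $\|\kappa\|=\sum_i(n-i)\kappa_i$. Let
$A_\phi(p^\kappa)=A_\phi(p^{\kappa_1},\dots,p^{\kappa_{n-1}})$ be the Fourier
coefficient of $\phi$, normalized by $A_\phi(1,\dots,1)=1$.

\begin{theorem}\label{main}
Let $0\ne\kappa\in\N_0^{n-1}$ and $D_\kappa=(1+|\kappa|)^{(n^2-n)/2}$. Let
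$j\ge1$ be an integer, let $2\le P<Q\le2P$, and let $b_p$ be complex numbers
with $|b_p|\le B$. Then
\begin{multline}\label{eq-main}
\frac1{|\Ht|}\sum_{\phi\in\Ht}
\bigg|\sum_{P<p\le Q}b_p\frac{A_\phi(p^\kappa)}p\bigg|^{2j}\\
\ll\Big(1+\frac{(\log2t)^n}{t}\,Q^{2n^2j\|\kappa\|}\Big)
\Big(\frac{3BD_\kappa}{\log P}\Big)^{2j}
\min\Big(1,\frac{j\log P}{P}\Big)^{j}.
\end{multline}
\end{theorem}

\begin{remark}
Since $(\log2t)^n/t\ll t^{-1/2}$, the right side of \eqref{eq-main} is
\[
\ll t^{-1/2}\bigg(\frac{3BD_\kappa Q^{n^2\|\kappa\|}}{\log P}\bigg)^{2j}
+\bigg(\frac{(3BD_\kappa)^2j}{P\log P}\bigg)^j .
\]
Theorem 1.1 of \cite{LNRW} is this bound with $3D_\kappa$ enlarged to
$10(1+|\kappa|)^{n^2-n}$, with an unspecified constant $L$ in place of the
exponent $n^2$, and with the second term multiplied by
$1+(40j\log P/P)^{j/3}$. It therefore follows in its full range.
\end{remark}

We deduce Theorem \ref{main} from a mean square bound for an arbitrary Hecke
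operator. A real matrix $\gamma$ of positive determinant acts on $X$ through
$(\det\gamma)^{-1/n}\gamma$. Let $\cM$ be the set of integer $n\times n$
matrices of positive determinant whose entries have greatest common divisor
$1$. For a bi-$\Gamma$-invariant function $\tau\colon\cM\to\C$ supported on
finitely many double cosets, define $\lambda_\phi(\tau)$ and $\|\tau\|$ by
\[
\sum_{\gamma\in\Gamma\backslash\cM}\tau(\gamma)\phi(\gamma x)
=\lambda_\phi(\tau)\phi(x),\qquad
\|\tau\|^2=\sum_{\gamma\in\Gamma\backslash\cM}|\tau(\gamma)|^2 .
\]

\begin{theorem}\label{meansq}
Let $R\ge1$ and suppose that $\tau(\gamma)=0$ whenever $\det\gamma>R$. Then
\[
\sum_{\phi\in\Ht}|\lambda_\phi(\tau)|^2
\ll t^d\Big(1+\frac{(\log2t)^n}{t}\,R^{2n^2}\Big)\|\tau\|^2 .
\]
\end{theorem}

\begin{remark}
A reader who grants the asymptotic formula of \cite{MT}, as is done in
\cite{LNRW}, may skip Section \ref{sec4}. Indeed, the product of the operator
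$\tau$ and its adjoint is supported on $R^{O(1)}$ cosets. Its coefficient at
the identity is $\|\tau\|^2$, and by Cauchy--Schwarz no other coefficient is
larger in modulus. Applying \cite[Theorem 1.1]{MT} to each double coset gives
Theorem \ref{meansq} with the factor $1+t^{-1/2}R^{O(1)}$. Section \ref{sec3}
then yields the theorem of \cite{LNRW}.
\end{remark}

\begin{remark}
The formulation in terms of Schur polynomials and Plancherel measures is taken
from \cite{LNRW}. The count of tuples in Section \ref{sec3} is the classical
argument for moment inequalities of Khintchine type. Section \ref{sec4} is a
form of the pre-trace inequality. Its combination with Hecke operators and
matrix counting is due to Iwaniec and Sarnak \cite{IS}, and pre-trace formulas
were used to count cusp forms by Miller \cite{Mi} and by Lindenstrauss and
Venkatesh \cite{LV}. The idea of Lemma \ref{mass} is familiar from Lax and
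Phillips \cite{LP} and Donnelly \cite{Do}.
\end{remark}

\section{Preliminaries}

This section recalls classical facts. For $\kappa\in\N_0^{n-1}$ put
$\xi_i=\kappa_1+\dots+\kappa_{n-i}$, so that $\xi_1=|\kappa|$ and $\xi_n=0$.
The Schur polynomial
\[
S_\kappa(w_1,\dots,w_n)
=\det\big(w_k^{\xi_i+n-i}\big)_{i,k}\big/\det\big(w_k^{n-i}\big)_{i,k}
\]
is symmetric and homogeneous of degree $\|\kappa\|$. If
$\alpha_\phi(p)\in\C^n$ is the Satake parameter of $\phi$ at $p$, then
Shintani's formula (see \cite{Go}) reads
\begin{equation}\label{shintani}
A_\phi(p^\kappa)=S_\kappa(\alpha_\phi(p)).
\end{equation}
Some authors list the indices of $A_\phi$ in the opposite order. This
conjugates $A_\phi(p^\kappa)$ and does not affect Theorem \ref{main}, since
$b_p$ may be conjugated too.

On the torus $\{w\in\C^n:|w_i|=1,\ w_1\cdots w_n=1\}$, with Haar probability
measure $dw$, the Sato--Tate and Plancherel probability measures are
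\begin{align}
d\mu_{\rm ST}&=\frac1{n!}\prod_{i<k}|w_i-w_k|^2\,dw,\nonumber\\
d\mu_p&=\prod_{i=2}^n\frac{1-p^{-i}}{1-p^{-1}}\,
\prod_{i<k}|w_i-p^{-1}w_k|^{-2}\,d\mu_{\rm ST}.\label{planch}
\end{align}
For $\kappa\ne0$, $S_\kappa$ is a nontrivial irreducible character of $SU(n)$.
By Weyl's integration and dimension formulas we have, on the torus,
\begin{equation}\label{char}
\int S_\kappa\,d\mu_{\rm ST}=0,\qquad
|S_\kappa|\le\prod_{i<k}\Big(1+\frac{\xi_i-\xi_k}{k-i}\Big)\le D_\kappa .
\end{equation}

\begin{lemma}[Satake, Macdonald]\label{satake}
Let $\cP$ be a set of primes not exceeding $Q$. Let $F$ be a polynomial of
total degree at most $k$ in the blocks of variables
$w_p=(w_{p,1},\dots,w_{p,n})$, $p\in\cP$, symmetric in each block. Then there
is a function $\tau$ as above, supported on $\det\gamma\le Q^k$, such that
\[
\lambda_\phi(\tau)=F\big((\alpha_\phi(p))_{p\in\cP}\big)
\ \text{ for all }\phi,\qquad
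\|\tau\|^2=\int|F|^2\prod_{p\in\cP}d\mu_p(w_p).
\]
\end{lemma}

For one prime, the first identity is the Satake isomorphism
\cite[Chapter V]{Ma2}. It matches homogeneous symmetric polynomials of degree
$k$ with combinations of integral double cosets of determinant $p^k$. We divide
each matrix by the greatest common divisor of its entries, which does not
change its action. The second identity is the Plancherel formula for
$PGL(n,\mathbb{Q}_p)$ \cite[Chapter V]{Ma1}. For several primes one takes
tensor products.

The remaining facts are used only in Section \ref{sec4}. Each point of $X$ has
a unique representative $x=ua$, with $u$ in the group $U$ of upper unipotent
matrices and $a=\operatorname{diag}(a_1,\dots,a_n)$ positive of determinant
$1$. Put $y_i=a_i/a_{i+1}$ and $\delta(a)=\prod_{i<k}a_i/a_k$. The invariant
measure is $dx=\delta(a)^{-1}du\prod_i dy_i/y_i$. By reduction theory
\cite[\S\S1, 4]{Bo}, for $C\ge1/2$ the Siegel set
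\[
\fS_C=\{ua:\ |u_{ik}|\le C\ \ (i<k),\quad y_i\ge1/2\ \ (i<n)\}
\]
has finite volume and meets every $\Gamma$-orbit in at least one and at most
$O_C(1)$ points. We write $\fS=\fS_{1/2}$, and $\fS(Y)$ for the part of $\fS$
where all $y_i\le Y$.

We use the invariant Riemannian metric for which $\dist(x,z)$ is the Euclidean
norm of the vector of logarithms of the singular values of $x^{-1}z$. For
$0<r\le1$, the closed ball $\cB(x)$ of radius $r$ about $x$ has volume
$v\asymp r^d$. Selberg's mean value property \cite{Se} states that
\begin{equation}\label{selberg}
\int_{\cB(x)}\phi(z)\,dz=h_\phi\,\phi(x),\qquad
h_\phi=\int_{\cB(I)}\prod_{i=1}^n a_i(z)^{(n+1)/2-i+\nu_{\phi,i}}\,dz .
\end{equation}

\section{Proof of Theorem \ref{main}}\label{sec3}

Let $\cP$ be the set of primes in $(P,Q]$ and let $m=|\cP|$. Chebyshev's bound
$\prod_{p\le x}p\le4^x$ gives $P^m\le4^{2P}$, so $m\le3P/\log P$. Put
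\[
F=\sum_{p\in\cP}\frac{b_p}{p}\,S_\kappa(w_p).
\]
Apply Lemma \ref{satake} to $F^j$, and then Theorem \ref{meansq} with
$R=Q^{j\|\kappa\|}$. By \eqref{weyl} and \eqref{shintani}, it remains to show
that
\begin{equation}\label{goal}
\int|F|^{2j}\prod_{p\in\cP}d\mu_p(w_p)
\ll\Big(\frac{3BD_\kappa}{\log P}\Big)^{2j}
\min\Big(1,\frac{j\log P}{P}\Big)^{j}.
\end{equation}

By \eqref{planch} we have $\mu_p\le(1-1/p)^{-(n^2-1)}\mu_{\rm ST}$. Extending
the product from primes to all integers $k$, we find
\[
\prod_{p\in\cP}\Big(1-\frac1p\Big)^{-1}
\le\prod_{P<k\le2P}\frac{k}{k-1}
=\frac{\lfloor2P\rfloor}{\lfloor P\rfloor}\le3 .
\]
Hence all the $\mu_p$ in \eqref{goal} may be replaced by $\mu_{\rm ST}$, at the
cost of a single factor $3^{n^2-1}$.

Now expand $|F|^{2j}=F^j\overline{F}{}^j$ as a sum over
$(p_1,\dots,p_{2j})\in\cP^{2j}$. By \eqref{char}, a term in which some prime
occurs exactly once has integral zero, and every term has modulus at most
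$(BD_\kappa/P)^{2j}$. Let $W$ be the number of tuples in which no prime occurs
exactly once. Trivially $W\le m^{2j}$. We also have $W\le(emj)^j$. For $m\le j$
this follows from the trivial bound. For $m>j$, each such tuple takes its
values in some $j$-element subset of $\cP$, so
$W\le\binom mj j^{2j}\le(emj)^j$. As $m\le3P/\log P$ and $e<3$, we get
\[
W\le\Big(\frac{3P}{\log P}\Big)^{2j}\min\Big(1,\frac{j\log P}{P}\Big)^j .
\]
Multiplying by $(BD_\kappa/P)^{2j}$ gives \eqref{goal}. \qed

\section{Proof of Theorem \ref{meansq}}\label{sec4}

In this section we scale each $\phi$ so that
$\int_{\Gamma\backslash X}|\phi|^2=1$. The first lemma allows us to cut off the
cusp.

\begin{lemma}\label{mass}
There is a constant $C_0=C_0(n)\ge2$ such that
$\int_{\fS(C_0t)}|\phi|^2\ge1/2$ for every $\phi\in\Ht$.
\end{lemma}

\begin{proof}
Fix $1\le l<n$. Let $V$ be the space of real matrices $E$ with $E_{ik}=0$
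unless $i\le l<k$, and let $V_0$ be its unit cube. Cuspidality gives
$\int_{V_0}\phi((I+E)x)\,dE=0$.

Let $E\in V_0$, and let $x=ua\in\fS$ have $y_l>Y$. The matrix $u^{-1}Eu$ is
bounded and lies in $V$, and $a_k/a_i\ll1/Y$ for $i\le l<k$. Hence
$x^{-1}Ex=O(1/Y)$. The path $s\mapsto(I+sE)x=x\exp(sx^{-1}Ex)$ therefore has
speed $O(1/Y)$ in $X$. By Cauchy--Schwarz,
\begin{align*}
|\phi(x)|^2&=\Big|\int_{V_0}\big(\phi(x)-\phi((I+E)x)\big)\,dE\Big|^2\\
&\ll Y^{-2}\int_{V_0}\int_0^1|\nabla\phi|^2((I+sE)x)\,ds\,dE .
\end{align*}
Integrate over these $x$. Since $(I+sE)\fS\subset\fS_n$, we obtain
\[
\int_{\fS\cap\{y_l>Y\}}|\phi|^2\ll Y^{-2}\int_{\fS_n}|\nabla\phi|^2
\ll Y^{-2}\int_{\Gamma\backslash X}|\nabla\phi|^2\ll\frac{t^2}{Y^2},
\]
the last integral being the Laplace eigenvalue of $\phi$. Sum over $l$, take
$Y=C_0t$ with $C_0$ large, and use $\int_\fS|\phi|^2\ge1$.
\end{proof}

The second lemma says that an integer matrix rarely comes close to fixing a
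point. For $0<r\le1$, let $N(x)$ be the number of non-scalar integer matrices
$\beta$ with $1\le\det\beta\le R^n$ and $\dist(\beta x,x)\le2r$. Conjugating
$\beta$ shows that $N$ is $\Gamma$-invariant.

\begin{lemma}\label{count}
For $Y\ge2$ we have $\int_{\fS(Y)}N(x)\,dx\ll rR^{2n^2}(\log Y)^n$.
\end{lemma}

\begin{proof}
Let $U_0\subset U$ be the box $|u_{ik}|\le1/2$ $(i<k)$, let $A_0$ be the set of
$a$ with all $y_i\in[1/2,1]$, and let $\Omega$ be the compact set $U_0A_0$.
Then $\fS(Y)$ is covered by $O((\log Y)^{n-1})$ sets $U_0aA_0$ in which each
$y_i(a)$ is a power of $2$ in $[1,2Y]$. Fix such an $a$.

The box $aU_0a^{-1}$ has integer sides $a_i/a_k$. So almost every coset
$(U\cap\Gamma)u$ meets it in exactly $\delta(a)$ points, and meets $U_0$ in one
point. (Choose the entries of the integer matrix from left to right along each
row.) Therefore
\begin{equation}\label{box}
\int_{U_0aA_0}N(x)\,dx=\frac1{\delta(a)}\int_{a\Omega}N(x)\,dx
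=\frac1{\delta(a)}\sum_\beta\vol\Omega_\beta,
\end{equation}
where $\beta$ runs over non-scalar integer matrices with
$c:=(\det\beta)^{1/n}\in[1,R]$, and
\[
\Omega_\beta=\{z\in\Omega:\dist(gz,z)\le2r\},\qquad
g=c^{-1}a^{-1}\beta a,\qquad g_{ik}=\frac{\beta_{ik}a_k}{c\,a_i}.
\]

Suppose that $z\in\Omega_\beta$. The singular values of $z^{-1}gz$ are
$e^{O(r)}$. Hence $g=O(1)$, and $Z=zz^{T}$ satisfies
\[
\mathcal L(Z):=gZg^{T}-Z=O(r).
\]
Let $\ell$ be the norm of the linear map $\mathcal L$ on symmetric matrices.
The matrices $szz^T$ with $1\le s\le2$ and $z\in\Omega_\beta$ lie in a bounded
part of a slab of width $O(r/\ell)$. Since $(s,z)\mapsto szz^T$ is a
diffeomorphism from $\R_{>0}\times X$ onto the positive definite matrices, and
$\Omega$ is compact, we get $\vol\Omega_\beta\ll r/\ell$.

To bound $\ell$ from below, let $e_{ik}$ denote the matrix units and let
$i\ne k$. The numbers $g_{ik}g_{kk}$ and $g_{kk}^2-1$ are entries of
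$\mathcal L(e_{kk})$, so
\[
g_{ik}=g_{kk}\cdot g_{ik}g_{kk}-g_{ik}(g_{kk}^2-1)\ll\ell .
\]
If $\beta$ is diagonal, choose $i,k$ with $\beta_{ii}\ne\beta_{kk}$. Then
$g_{ii}^2-1$ and $g_{ii}g_{kk}-1$ are eigenvalues of $\mathcal L$. Their
difference $\beta_{ii}(\beta_{ii}-\beta_{kk})/c^2$ has modulus at least
$R^{-2}$, so $\ell\gg R^{-2}$. Thus
\begin{equation}\label{vol}
\vol\Omega_\beta\ll
\begin{cases}
rR\,(a_i/a_k)/|\beta_{ik}|&\text{if $i\ne k$ and $\beta_{ik}\ne0$,}\\
rR^2&\text{if $\beta$ is diagonal.}
\end{cases}
\end{equation}

It remains to sum over $\beta$. From $g=O(1)$ we have
$\beta_{ik}\ll Ra_i/a_k$. So $\beta_{ik}$ takes $O(Ra_i/a_k)$ values if $i<k$,
and $O(R)$ values otherwise. There are $O(R^{n^2})$ lower triangular $\beta$,
and by \eqref{vol} each contributes $O(rR^2)$. Next fix $i<k$ and consider the
$\beta$ with $\beta_{ik}\ne0$. The sum of \eqref{vol} over $\beta_{ik}$ is
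$O(rR(a_i/a_k)\log(RY))$, and the other entries can be chosen in
$O(R^{n^2-1}\delta(a)a_k/a_i)$ ways. As $\delta(a)\ge1$, the quantity
\eqref{box} is
\[
\ll rR^{n^2+2}+rR^{n^2}\log(RY)\ll rR^{2n^2}\log Y .
\]
Summing over $a$ proves the lemma.
\end{proof}

We can now prove Theorem \ref{meansq}. Take $r=c_0/t$ with $c_0=c_0(n)>0$
small. If $z=ua\in\cB(I)$, the eigenvalues $a_i$ of $ua$ lie between its
extreme singular values, so $|\log a_i|\le r$. For $\phi\in\Ht$ the integrand
defining $h_\phi$ in \eqref{selberg} is therefore $1+O(c_0)$. We fix $c_0$ so
that $|h_\phi|\ge v/2$.

For $x\in X$ consider the $\Gamma$-invariant function
\[
K_x(z)=\sum_{\gamma\in\cM}\tau(\gamma)\,\mathbf 1_{\cB(\gamma x)}(z).
\]
Let $\omega=|\Gamma\cap\{\pm I\}|$. By unfolding and \eqref{selberg},
\begin{equation}\label{coeff}
\int_{\Gamma\backslash X}K_x(z)\phi(z)\,dz
=\omega\sum_{\gamma\in\Gamma\backslash\cM}\tau(\gamma)
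\int_{\cB(\gamma x)}\phi(z)\,dz
=\omega\,h_\phi\lambda_\phi(\tau)\phi(x).
\end{equation}

For each $z$, the sum defining $K_x(z)$ has at most $2+N(x)$ nonzero terms. To
see this, fix one of them, indexed by $\gamma_0$. For any such term $\gamma$,
the matrix $\beta=(\det\gamma_0)\gamma_0^{-1}\gamma$ is integral and satisfies
$1\le\det\beta\le R^n$ and
$\dist(\beta x,x)=\dist(\gamma x,\gamma_0x)\le2r$. It determines $\gamma$, and
by the definition of $\cM$ it is scalar only if $\gamma=\pm\gamma_0$.
Cauchy--Schwarz and unfolding now give
\[
\int_{\Gamma\backslash X}|K_x(z)|^2\,dz\le(2+N(x))\,\omega v\|\tau\|^2 .
\]
By \eqref{coeff} and Bessel's inequality, it follows that
\[
\sum_{\phi\in\Ht}|\lambda_\phi(\tau)|^2|\phi(x)|^2
\ll v^{-1}(1+N(x))\|\tau\|^2\ll t^d(1+N(x))\|\tau\|^2 .
\]
Integrate this over $\fS(C_0t)$, whose volume is $O(1)$. Lemma \ref{mass} on
the left and Lemma \ref{count} on the right give
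\[
\frac12\sum_{\phi\in\Ht}|\lambda_\phi(\tau)|^2
\ll t^d\Big(1+\frac{(\log2t)^n}{t}\,R^{2n^2}\Big)\|\tau\|^2,
\]
as required. \qed

\end{document}
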